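# Amalgams, 2-cutsets and long 2-joins together preserve χ-boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many structure theorems state that every graph of a hereditary class is either basic or admits a decomposition from a short list. Chudnovsky, Penev, Scott and Trotignon asked which decompositions preserve χ-boundedness, and whether they still do when combined. We prove that amalgams (including clique cutsets, homogeneous sets and 1-joins), proper 2-cutsets and long 2-joins together preserve χ-boundedness. Equivalently, every graph with bounded clique number and sufficiently large chromatic number has an induced subgraph of large chromatic number with none of these decompositions. The statement fails if one side of a 2-cutset may be a path. We leave open the case of 2-joins in which one side is crossed only by single edges.

## 1 Introduction

Can a graph owe its large chromatic number solely to the way it is glued together from simple pieces? For gluing along boundedly many vertices the answer is no: Alon, Kleitman, Saks, Seymour and Thomassen [1] proved that every graph of huge chromatic number has a highly connected subgraph of large chromatic number. Structure theorems for hereditary classes, however, also use dense cuts. The main example is the 2-join of Cornuéjols and Cunningham [8], which appears in the decomposition theorems for Berge graphs [7] and for even-hole-free graphs [9].

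Following Gyárfás [11], a class of graphs is *χ-bounded* if there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for all its members. Let us recall which operations are known to preserve this property.

- **Substitution.** Chudnovsky, Penev, Scott and Trotignon [6] proved that it preserves χ-boundedness, also in combination with gluing along cliques. They proved separately that gluing along a bounded number of vertices does.
- **1-joins.** This case is due to Dvořák and Král' [10], who more generally treat a single tree-like system of cuts of bounded rank. Bonamy and Pilipczuk [2] obtained polynomial bounds in that setting.
- **Amalgams.** Penev [13] proved that they preserve χ-boundedness in combination with substitution and gluing along cliques.

The authors of [6] asked which further decompositions preserve χ-boundedness, and whether operations that do so separately also do so together; see also Pham and Trotignon [14]. Combining operations is a real difficulty, because successive cuts may cross. Indeed, Bonnet et al. [3] constructed triangle-free graphs of unbounded chromatic number using only vertex replication and gluing along at most two vertices. Star cutsets fail even on their own, as Burling's graphs show (see [5]).

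The goal of this paper is to prove that several classical decompositions can nevertheless be combined freely.

### 1.1 The decompositions

An *amalgam* of $G$ is a partition $(Y_1,K,Y_2)$ of $V(G)$, together with sets $A_i\subseteq Y_i$, such that:

- $K$ is a clique, complete to $A_1\cup A_2$;
- $A_1$ is complete to $A_2$, and there is no other edge between $Y_1$ and $Y_2$;
- neither $Y_1$ nor $Y_2$ is *trivial*, where $Y_i$ is trivial if $Y_i=A_i$ and $|Y_i|\le 1$.

We allow $K$, $A_1$ and $A_2$ to be empty. So this notion covers the amalgams of Burlet and Fonlupt [4], 1-joins, clique cutsets and disconnected graphs. It also covers homogeneous sets with at least two vertices inside and two outside.

A *side* of $G$ is a set $Y\subseteq V(G)$ with a partition $(A,B,C)$, where $A,B\ne\emptyset$, such that:

- all vertices of $A$ have the same set $N_A$ of neighbours outside $Y$;
- all vertices of $B$ have the same set $N_B$ of neighbours outside $Y$;
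- no vertex of $C$ has a neighbour outside $Y$.

A *link* of $Y$ is an induced path of length at least two, with one end in $A$, the other end in $B$, and its interior in $C$. The side is *proper* if it has a link that does not contain all of $Y$.

A *2-join* is a partition of $V(G)$ into two sides $Y_i=A_i\cup B_i\cup C_i$ ($i=1,2$) with $N_{A_1}=A_2$ and $N_{B_1}=B_2$. We call it *long* if both sides are proper.

A *proper 2-cutset* is a pair of non-adjacent vertices $u,v$, together with a partition of the other vertices into two anticomplete sets $C_1,C_2$, such that both sides $\{u\}\cup\{v\}\cup C_i$ are proper.

### 1.2 The result

**Theorem 1.** *Let $\mathcal G$ be a hereditary class of graphs and let $f:\mathbb N\to\mathbb N$ be non-decreasing. Suppose that every $G\in\mathcal G$ with $\chi(G)>f(\omega(G))$ has an amalgam, a long 2-join or a proper 2-cutset. Then $\chi(G)\le g(\omega(G))$ for every non-null $G\in\mathcal G$, where $g(1)=1$ and*
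$$g(k)=4\,g(k-1)\bigl(f(k)+(3k+4)\,g(k-1)\bigr).$$

Applying this to the class of induced subgraphs of one graph gives an analogue, for dense cuts, of the theorem of Alon et al.

**Corollary 2.** *For all $k$ and $c$ there is a $d$ with the following property. Every graph with clique number at most $k$ and chromatic number more than $d$ has an induced subgraph with chromatic number more than $c$ that has no amalgam, no long 2-join and no proper 2-cutset.*

The closest earlier results are those of Penev [13] and of Dvořák and Král' [10]. The first does not allow 2-joins or 2-cutsets. The second requires the cuts to be arranged along one tree, whereas Theorem 1 assumes no relation between the cuts of different induced subgraphs. Our proof uses neither result.

Here is a sketch of the proof. A breadth-first search yields a subgraph $H$, still hard to colour, all of whose vertices are at distance two from a connected set $X$. We apply the hypothesis not to $H$, but to a smallest graph in which $H$ is attached to a connected set in roughly this way. A cut that splits $H$ into two parts of large chromatic number must then use one of its complete bipartite graphs to reach $X$, and $H$ has no edge in that one. So a 2-join of the larger graph becomes a 1-join of $H$. After a second round, only cuts with a side of small chromatic number remain, and these cannot occur in a critical graph.

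The use of levellings and covers is standard; see the survey of Scott and Seymour [15]. Colourings without a monochromatic maximum clique go back to Hoàng and McDiarmid [12].

## 2 Definitions, notation and useful facts

Graphs are finite and simple. We identify a vertex set with the subgraph it induces.

We prove Theorem 1 by induction on the clique number, the case $\omega=1$ being obvious. **From now on we fix $k\ge2$, and we assume that all graphs in $\mathcal G$ have clique number at most $k$.** Set
$$\tau=g(k-1)\qquad\text{and}\qquad N=f(k)+(3k+4)\tau .$$
By induction, every graph of $\mathcal G$ with no $k$-clique is $\tau$-colourable. In particular, in a graph of $\mathcal G$ the neighbourhood of any vertex is $\tau$-colourable. We use this constantly.

A colouring is *good* if no $k$-clique is monochromatic. Let $\varphi(G)$ be the least number of colours in a good colouring of $G$. Then
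$$\varphi(G)\le\chi(G)\le\tau\,\varphi(G)\qquad\text{for all } G\in\mathcal G .$$
So it suffices to prove that $\varphi(G)\le 4N$ for all $G\in\mathcal G$.

Let $\mathcal C\subseteq\mathcal G$ be hereditary. We write $\mathcal C'$ for the class of graphs $H$ with the following property: some $G\in\mathcal C$ contains $H$ as an induced subgraph, and contains a non-empty connected set $X$ such that every vertex of $H$ is at distance exactly two from $X$. The class $\mathcal C'$ is hereditary and is contained in $\mathcal C$.

**Lemma 3.** *Let $M\ge1$. If $\varphi(H)\le M$ for all $H\in\mathcal C'$, then $\varphi(G)\le 2M$ for all $G\in\mathcal C$.*

*Proof.* We may assume that $G$ is connected. Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. Neither $L_0$ nor $L_1$ contains a $k$-clique. For $i\ge2$ we have $L_i\in\mathcal C'$, as witnessed by $X=L_0\cup\dots\cup L_{i-2}$.

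Give each level a good colouring, using one set of $M$ colours on the even levels and another on the odd levels. A monochromatic clique then lies in a single level, so the colouring of $G$ is good. ∎

A graph $H\in\mathcal G$ is *critical* if $\varphi(H)>N$ and every proper induced subgraph of $H$ has a good $N$-colouring. A critical graph is connected and has minimum degree at least two. The next lemma says that it has no non-trivial side of small chromatic number.

**Lemma 4.** *Let $H$ be critical. Let $Y\subseteq V(H)$ be partitioned into possibly empty sets $A,B,C$, and let $K$ be a possibly empty clique disjoint from $Y$. Suppose that:*

- *all vertices of $A$ have the same neighbours outside $Y$, and likewise for $B$;*
- *every neighbour of $C$ outside $Y$ lies in $K$;*
- *$\chi(Y)\le(2k+2)\tau$.*

*Then $C=\emptyset$, $|A|\le1$ and $|B|\le 1$.*

*Proof.* Suppose not. Choose $a\in A$ and $b\in B$, whenever these sets are non-empty, and choose them adjacent if there is an edge between $A$ and $B$. Delete all other vertices of $Y$. The resulting graph $H_0$ is smaller than $H$, so it has a good $N$-colouring $\pi$.

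Let $A_0$ be the set of vertices of $A$ with no neighbour in $A$, and define $B_0$ similarly. We colour $H$ as follows.

- Keep $\pi$ outside $Y$.
- Give $A_0$ the colour $\pi(a)$, and give $B_0$ the colour $\pi(b)$.
- Colour $Y\setminus(A_0\cup B_0)$ properly, avoiding $\pi(a)$, $\pi(b)$ and the colours used on $K$.

The last step is possible because $N\ge(2k+2)\tau+k+2$.

Let $Q$ be a $k$-clique of $H$. Suppose first that $Q\cap Y\subseteq A_0\cup B_0$. Then $Q$ has at most one vertex in each of $A_0$ and $B_0$. Replacing these by $a$ and $b$ gives a $k$-clique of $H_0$ with the same colours, so $Q$ is not monochromatic.

Now suppose that $Q$ contains a vertex $y\in Y\setminus(A_0\cup B_0)$. If $Q$ has another vertex in $Y\cup K$, then it is not monochromatic. Otherwise $y$ has a neighbour outside $Y\cup K$, so we may assume that $y\in A\setminus A_0$. Then $y$ has a neighbour in $A$. This neighbour is complete to $Q$ and gives a clique of size $k+1$, which is impossible.

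Hence $H$ has a good $N$-colouring, a contradiction. ∎

## 3 Frames

We shall shrink the graph that witnesses $H\in\mathcal C'$ as far as possible. For this we need a slightly weaker form of attachment.

Let $G$ be a graph and let $X,H\subseteq V(G)$ be disjoint and anticomplete, with $X$ non-empty and connected.

- A *guard* is a vertex outside $X$ with a neighbour in $X$.
- An *anchor* is a vertex of $H$ adjacent to a guard of degree two in $G$.

We call $(G,X,H)$ a *frame* if every vertex of $H$ is adjacent to a guard or to an anchor. Note that no guard lies in $H$, and that a guard of degree two has at most one neighbour in $H$.

Every graph of $\mathcal C'$ is the third member of a frame with $G\in\mathcal C$. A frame is *minimum in $\mathcal C$* if $G\in \mathcal C$ and $|V(G)|$ is as small as possible, given the isomorphism type of $G[H]$.

**Throughout this section, $(G,X,H)$ is a minimum frame in a hereditary class $\mathcal C\subseteq\mathcal G$, and $H$ is connected, has minimum degree at least two, and satisfies $\chi(H)>N$.** By minimality, every vertex of $G$ is a guard or lies in $X\cup H$.

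### 3.1 Sides

**Lemma 5.** *Let $Y=A\cup B\cup C$ be a side of $G$. If $X\subseteq C$, then $\chi(H\setminus Y)\le4\tau$.*

*Proof.* All guards lie in $Y$. Consider an anchor $h\notin Y$. Its guard of degree two lies in $A\cup B$ and has a neighbour in $X\subseteq Y$. So $N_A=\{h\}$ or $N_B=\{h\}$, and there are at most two anchors outside $Y$.

Every vertex of $H\setminus Y$ therefore lies in $N_A$, in $N_B$, or in the neighbourhood of one of these two anchors. Each of these four sets is $\tau$-colourable. ∎

**Lemma 6.** *Let $Y=A\cup B\cup C$ be a proper side of $G$. Then $H\cap C\neq\emptyset$, or $|H\cap A|\ge2$, or $|H\cap B|\ge2$.*

*Proof.* Suppose not. We shall find a smaller frame.

The set $X$ meets $Y$. Otherwise $C$ would contain no guard and no vertex of $X\cup H$, and so would be empty, although $Y$ has a link. Also $X\not\subseteq C$, since otherwise Lemma 5 gives $\chi(H)\le4\tau+2\le N$. As $X$ is connected, it meets $A\cup B$. By symmetry, assume that it meets $B$.

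Then $N_B\cap H=\emptyset$. A vertex of $H\cap B$ would have degree at most one in $H$, so $H\cap B=\emptyset$.

Let $P$ be a link of $Y$ that does not contain all of $Y$, with ends $a\in A$ and $b\in B$. Let $G_0=G-(Y\setminus V(P))$. This is a proper induced subgraph of $G$. We distinguish four cases.

**Case 1: $H\cap A=\{u\}$.** The vertex $u$ has at least two neighbours in $H$, and they lie in $N_A$. Hence $X$ is disjoint from $A\cup N_A$. Let $a^+$ be the neighbour of $a$ on $P$, and set
$$H_0=(H\setminus\{u\})\cup\{a\},\qquad X_0=(X\setminus Y)\cup\bigl(V(P)\setminus\{a,a^+\}\bigr).$$
Then $H_0$ is isomorphic to $H$ and is anticomplete to $X_0$. Every component of $X\setminus Y$ has a neighbour in $B$, hence is adjacent to $b$. So $X_0$ is connected.

In $G_0$, the vertex $a^+$ is a guard of degree two, so $a$ is an anchor. Guards outside $Y$ remain guards. Anchors outside $Y$ remain anchors, because their guards of degree two lie outside $Y$: a guard in $A$ has degree at least three, and no other vertex of $Y$ has a neighbour in $H\setminus Y$. Finally, every vertex of $H\setminus Y$ with a neighbour in $Y$ is adjacent to the anchor $a$. Thus $(G_0,X_0,H_0)$ is a smaller frame.

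In the remaining cases $H\cap Y=\emptyset$.

**Case 2: $X$ meets $A$.** No vertex of $Y$ has a neighbour in $H$. The set $X_0=(X\setminus Y)\cup V(P)$ is connected, and guards outside $Y$ remain guards. So $(G_0,X_0,H)$ is a smaller frame.

**Case 3: $X$ is disjoint from $A\cup N_A$.** Set $X_0=(X\setminus Y)\cup(V(P)\setminus\{a\})$. This set is connected, and guards outside $Y$ remain guards.

The vertex $a$ is now a guard, and it has the same neighbours in $H$ as every former guard in $A$. Suppose that one of those former guards had degree two and a neighbour in $H$. Its neighbour in $X$ lay in $Y$, so $|N_A|=1$. Then $a$ has degree two in $G_0$. So all anchors remain anchors, and $(G_0,X_0,H)$ is a smaller frame.

**Case 4: $X$ is disjoint from $A$ and meets $N_A$.** Here we delete $C$ instead. The set $X\setminus Y$ is non-empty, and each of its components contains a vertex of $N_B$. Hence $X\setminus C$ is connected.

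A guard with a neighbour in $H$ lies outside $Y$ or in $A$, and in both cases it has a neighbour in $X\setminus C$. So $(G-C,\,X\setminus C,\,H)$ is a smaller frame. ∎

**Lemma 7.** *Let $Y$ be a proper side of $G$. Then one of the following holds:*

1. *$H$ has an amalgam;*
2. *$Y\subseteq H$ and $\chi(Y)\le4\tau$;*
3. *$\chi(H\setminus Y)\le4\tau$.*

*Proof.* Write $Y=A\cup B\cup C$. Suppose first that $H$ has no edge between $B$ and $N_B$. Consider the partition $(H\cap Y,\ \emptyset,\ H\setminus Y)$, with the sets $H\cap A$ and $H\cap N_A$. Its first part is not trivial, by Lemma 6. If its last part is trivial, then (3) holds. Otherwise it is an amalgam of $H$. The same argument applies with $A$ and $B$ exchanged.

So we may assume that $H$ meets each of $A$, $N_A$, $B$ and $N_B$. Since $X$ is anticomplete to $H$, it meets none of these four sets. As $X$ is connected, either $X\subseteq C$ or $X\cap Y=\emptyset$. In the first case (3) holds by Lemma 5.

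In the second case $Y$ contains no guard, so $Y\subseteq H$. An anchor in $Y$ has its guard of degree two in $N_A\cup N_B$. Hence it is the only vertex of $A$ or the only vertex of $B$, and $Y$ contains at most two anchors. Every vertex of $C$ is adjacent to one of them, so $\chi(C)\le 2\tau$. Each of $A$ and $B$ lies in a neighbourhood. Therefore (2) holds. ∎

### 3.2 Amalgams

**Lemma 8.** *Let $(Y_1,K,Y_2)$, with sets $A_1,A_2$, be an amalgam of $G$. Then $(H\cap Y_1,\ H\cap K,\ H\cap Y_2)$, with the sets $H\cap A_1$ and $H\cap A_2$, is an amalgam of $H$.*

*Proof.* We only need to check that neither part is trivial. Suppose that $H\cap Y_2\subseteq A_2$ and $|H\cap Y_2|\le1$. Note that all neighbours of $Y_2$ outside $Y_2$ lie in $K\cup A_1$. We distinguish four cases.

**Case 1: some vertex $x\in X$ lies in $K$.** Every other vertex of $K\cup A_1\cup A_2$ is adjacent to $x$. So $H$ is disjoint from and anticomplete to $Y_2$. Moreover $X\setminus Y_2$ is connected, and every guard outside $Y_2$ has a neighbour in $X\setminus Y_2$. Deleting $Y_2$ gives a smaller frame.

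**Case 2: $X\cap K=\emptyset$ and some vertex $x\in X$ lies in $A_2$.** Now $H$ is disjoint from $K\cup A_1$. A vertex of $H\cap Y_2$ would be isolated in $H$, so again $H$ is disjoint from and anticomplete to $Y_2$.

The vertex $x$ is complete to $K\cup A_1$. So $(X\setminus Y_2)\cup\{x\}$ is connected, and every guard outside $Y_2$ has a neighbour in it. Deleting $Y_2\setminus\{x\}$, which is non-empty, gives a smaller frame.

**Case 3: $X$ is disjoint from $K\cup Y_2$.** All guards in $Y_2$ lie in $A_2$, and so does $H\cap Y_2$. Hence $Y_2=A_2$. This set has at least two vertices, so it contains a guard. All its vertices have the same neighbours outside $Y_2$, so all of them are guards. Keeping only one of them gives a smaller frame.

**Case 4: $X\subseteq Y_2\setminus A_2$.** All guards lie in $Y_2\cup K$. An anchor outside $Y_2\cup K$ has its guard of degree two in $K\cup A_2$. Each vertex of $K$ accounts for at most one such anchor, and the whole of $A_2$ accounts for at most one. So there are at most $k+1$ of them.

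Every vertex of $H\setminus(Y_2\cup K)$ is therefore complete to the non-empty set $A_2$, or adjacent to a vertex of $K$, or adjacent to one of these anchors. It follows that
$$\chi(H)\le 1+k+\tau+k\tau+(k+1)\tau\le N,$$
a contradiction.

Since $X$ is connected, these cases are exhaustive. ∎

**Lemma 9.** *If $(Y_1,K,Y_2)$ is an amalgam of $G$, then $\chi(H\cap Y_i)\le(2k+2)\tau$ for some $i\in\{1,2\}$.*

*Proof.* By Lemma 8, $H$ meets both $Y_1$ and $Y_2$. If $X$ met $K\cup A_1$, then $H$ would be disjoint from $K\cup A_2$, and so would be disconnected. By symmetry, $X$ is disjoint from $K\cup A_1\cup A_2$. We may thus assume that $X\subseteq Y_1\setminus A_1$.

Then $Y_2$ contains no guard. An anchor in $Y_2$ has its guard of degree two in $K\cup A_1$. Each vertex of $K$ accounts for at most one such anchor, and the whole of $A_1$ accounts for at most one. So $Y_2$ contains at most $k+1$ anchors.

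Every vertex of $H\cap Y_2$ is complete to the non-empty set $A_1$, or adjacent to a vertex of $K$, or adjacent to one of these anchors. Hence $\chi(H\cap Y_2)\le\tau+k\tau+(k+1)\tau$. ∎

## 4 Proof of Theorem 1

We pass from $\mathcal G$ to $\mathcal G'$, and then to $\mathcal G''=(\mathcal G')'$.

### 4.1 Eliminating 2-joins and 2-cutsets

**Proposition 10.** *Every $H\in\mathcal G'$ with $\chi(H)>N$ has an amalgam, or a proper side $Y$ with $\chi(Y)\le4\tau$.*

*Proof.* If $H$ is disconnected or has a vertex of degree one, then it has a clique cutset, and hence an amalgam. Otherwise, let $(G,X,H)$ be a minimum frame in $\mathcal G$. Since $\chi(G)>N\ge f(k)$, the graph $G$ has one of the three decompositions of Theorem 1.

If $G$ has an amalgam, then so does $H$, by Lemma 8.

Otherwise $G$ has a long 2-join or a proper 2-cutset. In both cases it has two proper sides $Y_1,Y_2$ with $|Y_1\cap Y_2|\le2$. Apply Lemma 7 to each of them. If outcome (1) occurs, we are done. If outcome (2) occurs for $Y_i$, then $Y_i$ is a proper side of $H$ with $\chi(Y_i)\le 4\tau$, and we are done. If outcome (3) occurs for both sides, then
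$$\chi(H)\le\chi(H\setminus Y_1)+\chi(H\setminus Y_2)+2\le8\tau+2\le N,$$
a contradiction. ∎

### 4.2 Eliminating amalgams

**Proposition 11.** *Every graph in $\mathcal G''$ has a good $N$-colouring.*

*Proof.* Suppose not. Since $\mathcal G''$ is hereditary, it contains a critical graph $H$. This graph is connected, has minimum degree at least two, and satisfies $\chi(H)\ge\varphi(H)>N$. Let $(G,X,H)$ be a minimum frame in $\mathcal G'$, and apply Proposition 10 to $G$.

Suppose that $G$ has a proper side $Y=A\cup B\cup C$ with $\chi(Y)\le4\tau$. Apply Lemma 4 to $H\cap Y$, with $K=\emptyset$. We obtain $H\cap C=\emptyset$, $|H\cap A|\le 1$ and $|H\cap B|\le1$. This contradicts Lemma 6.

So $G$ has an amalgam $(Y_1,K,Y_2)$. By Lemma 9, we may assume that $\chi(H\cap Y_2)\le(2k+2)\tau$. Apply Lemma 4 to $H\cap Y_2$, with $A=H\cap A_2$, $B=\emptyset$ and the clique $H\cap K$. We obtain that $H\cap Y_2$ is trivial. This contradicts Lemma 8. ∎

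*Proof of Theorem 1.* By Proposition 11 and two applications of Lemma 3, every $G\in\mathcal G$ satisfies $\varphi(G)\le4N$. Hence $\chi(G)\le4N\tau=g(k)$, which completes the induction. ∎

## 5 Concluding remarks

The requirement that a side be more than a path cannot simply be dropped.

**Proposition 12.** *Theorem 1 becomes false if, in the definition of a proper 2-cutset, we only require each side to have a link.*

*Proof.* Bonnet et al. [3] constructed a hereditary class of triangle-free graphs with unbounded chromatic number, in which every graph on at least four vertices has two non-adjacent twins or a stable cutset of size at most two.

In such a graph, a pair of twins gives an amalgam, and so does a cutset of size at most one. If there is no cutset of size at most one and $\{u,v\}$ is a stable cutset, then every component of $G-\{u,v\}$ has a neighbour of $u$ and a neighbour of $v$. So both sides have a link. ∎

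Theorem 1 does not cover all 2-joins. It leaves out those in which one side has no link, so that every path from $A$ to $B$ through $C$ is a single edge. It also leaves out homogeneous pairs. The link is used in Case 1 of Lemma 6, where it supplies a guard of degree two, and we do not know how to do without it.

**Problem 13.** Does Theorem 1 remain true if homogeneous pairs $(A,B)$ with $|A|,|B|\ge2$ are added to the list of decompositions?

Finally, even for polynomial $f$, our bounding function is doubly exponential. Substitution [6] and 1-joins [2] each preserve polynomial χ-boundedness, which suggests the following question.

**Problem 14.** In Theorem 1, can $g$ be chosen to be a polynomial whenever $f$ is?
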